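\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\NB}{\mathcal N_B}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Rigidity of capacities by an explicit test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a planar domain $\Omega$ of Euclidean volume $v(\Omega)$, Dong, Treuer and Zhang proved that the analytic capacity satisfies $c_B^2\ge \pi/v(\Omega)$, and they described the domains on which $c_B$, or the logarithmic capacity $c_\beta$, attains this bound at a point. We give a short proof of their full theorem. One explicit function, built from the Cauchy transform of $\Omega$, yields both the inequality and the circular shape of the extremal domains. One perturbation of the identity map then identifies the exceptional sets for both capacities.
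\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords. analytic capacity, Cauchy transform, logarithmic capacity, polar set, rigidity}
\footnotetext{Mathematics Subject Classification. Primary 30C85; Secondary 30E20, 31A15}}

\section{Introduction}

Write $\D(z_0,r)$ for the open disk with center $z_0$ and radius $r$, and put $\D=\D(0,1)$. The analytic capacity of a domain $\Omega\subset\C$ at $z_0\in\Omega$ is
$$
c_B(z_0)=\sup\{|f'(z_0)| : f\in \mathrm{Hol}(\Omega,\D),\ f(z_0)=0\}.
$$
The Green's function $G(\cdot,z_0)$, when it exists, is the supremum of the negative subharmonic functions $u$ on $\Omega$ for which $u(z)-\log|z-z_0|$ is bounded above near $z_0$. It defines the logarithmic capacity
$$
c_\beta(z_0)=\lim_{z\to z_0}\exp\big(G(z,z_0)-\log|z-z_0|\big).
$$
Together with the on-diagonal Bergman kernel $K$, these quantities form the chain
\begin{equation}\label{chain}
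\pi K\ge c_\beta^2\ge c_B^2 .
\end{equation}
The comparison of the two ends is due to Suita \cite{S}. The first inequality was his conjecture, settled by B\l{}ocki \cite{Bl} and by Guan and Zhou \cite{GZ}.

\medskip

Dong, Treuer and Zhang \cite{DTZ} continued \eqref{chain} to the right by means of the Euclidean volume $v$, with the convention $1/\infty=0$. To state their result, recall that a compact set $E\subset\C_\infty=\C\cup\{\infty\}$ belongs to the class $\NB$ if $\C_\infty\setminus E$ carries no nonconstant bounded holomorphic function. For a closed set $P\subset\C$, the notation $P\in\NB$ means $P\cup\{\infty\}\in\NB$. This is consistent for compact $P$, since isolated points are removable.

\begin{theorem}[Rigidity theorem of $c_B$ and $c_\beta$ {\normalfont\cite[Theorem 1.2]{DTZ}}]\label{main}
Every domain $\Omega\subset\C$ satisfies
\begin{equation}\label{ineq}
c_B^2(z)\ge\frac{\pi}{v(\Omega)},\qquad z\in\Omega .
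\end{equation}
For $z_0\in\Omega$, the case of equality is as follows.
\begin{enumerate}
\item[$1.$] Suppose $v(\Omega)=\pi R^2<\infty$. Then \eqref{ineq} is an equality at $z_0$ if and only if $\Omega=\D(z_0,R)\setminus P$ for a set $P\subset\D(z_0,R)$ with
$$
P\cap\overline{\D(z_0,s)}\in\NB\quad\text{for every } s<R .
$$
If, in addition, $c_\beta^2(z_0)=\pi/v(\Omega)$, then the relatively closed set $P$ is polar.
\item[$2.$] Suppose $v(\Omega)=\infty$. Then \eqref{ineq} is an equality at $z_0$ if and only if $\Omega=\C\setminus P$ with $P\in\NB$.
\end{enumerate}
\end{theorem}

The inequality itself can be traced to Ahlfors and Beurling \cite{AB}. Treuer \cite{T} derived it by inverting $\Omega$, applying the Ahlfors--Beurling inequality to the complement of the image, and estimating the volume of that complement by a second rearrangement. The proof of Theorem \ref{main} in \cite{DTZ}, which is the only complete one we know, follows this route. It then analyzes equality in both estimates, quotes Havinson's theorem on the values omitted by an Ahlfors function \cite[Theorem 28]{H}, and obtains polarity from the characterization of the equality $c_\beta=c_B$ (\cite{M}, \cite[Appendix A]{DTZ}).

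\medskip

Our proof uses none of these results. With $z_0=0$ and $v(\Omega)=\pi$, we simply test the definition of $c_B$ on
\begin{equation}\label{f}
f(z)=z\exp\left(\frac z\pi\int_\Omega\frac{dv(w)}{z-w}-|z|^2\right).
\end{equation}
This function is holomorphic on $\Omega$, and $f'(0)=1$. The sign of the Poisson kernel shows that $|f|\le1$, and that $\sup|f|<1$ unless $\Omega\subset\D$. When $\Omega\subset\D$, both assertions about $P$ follow by testing on $ze^{\varepsilon\phi}$ or $\log|z|+\varepsilon u$. Beyond the basic properties of the Cauchy transform, we quote only Frostman's theorem and the fact that countable unions of compact polar sets are polar. These two are needed only for the assertion about $c_\beta$.

\medskip

Several ingredients have classical sources. Ahlfors and Beurling \cite{AB} estimated the Cauchy transform of a set by comparing the set with a disk. The fact that this transform differs from $\bar z$ by a holomorphic function underlies Alexander's bound on the distance from $\bar z$ to the rational functions \cite{A}; see also \cite{GK}. Perturbing an extremal function by means of a set that it omits is a known approach to Havinson's theorem, cf.\ Fisher \cite{F}, and Section \ref{rigidity} adapts that idea to the identity map. Our contribution is the function \eqref{f} with its estimate, and the common treatment of the two capacities.

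\medskip

Section \ref{test} contains the estimate for \eqref{f}, and Section \ref{rigidity} completes the proof of Theorem \ref{main}. The ``if'' direction of Case 1 rests on the standard removability of sets of class $\NB$, which is taken for granted in \cite{DTZ}. We include its proof in Appendix \ref{app}.

\section{A Test Function from the Cauchy Transform}\label{test}

For a bounded integrable function $\psi$ on $\C$, the Cauchy transform
$$
\mathcal C\psi(z)=\frac1\pi\int_\C\frac{\psi(w)}{z-w}\,dv(w)
$$
is bounded and continuous, and $\partial(\mathcal C\psi)/\partial\bar z=\psi$ in the sense of distributions. By Weyl's lemma, a continuous function annihilated by $\partial/\partial\bar z$ in this sense is holomorphic. We also note that, by the open mapping theorem,
\begin{equation}\label{competitor}
c_B(0)\ge\frac{|f'(0)|}{\sup_\Omega|f|}
\end{equation}
for every nonconstant bounded holomorphic function $f$ on $\Omega\ni0$ with $f(0)=0$.

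\begin{lemma}\label{key}
Let $\Omega$ be a domain with $0\in\Omega$ and $v(\Omega)=\pi$. Then $c_B(0)\ge1$, and the inequality is strict unless $\Omega\subset\D$.
\end{lemma}

\begin{proof}
The function \eqref{f} equals $z\exp\big(z(\mathcal C\mathbf 1_\Omega(z)-\bar z)\big)$. It is therefore holomorphic on $\Omega$, with $f(0)=0$ and $f'(0)=1$. Fix $z\in\Omega$ with $r=|z|>0$, and consider the Poisson kernel
$$
p(w)=\frac{r^2-|w|^2}{|z-w|^2}=2\re\frac{z}{z-w}-1 .
$$
Since $v(\Omega)=\pi$,
$$
\log|f(z)|^2=\log r^2+1-2r^2+\frac1\pi\int_\Omega p\,dv .
$$
On $\D(0,r)$ the function $p$ is positive and harmonic, and $p(0)=1$. By the mean value property, its integral over $\Omega\cap\D(0,r)$ is at most $\pi r^2$. Outside $\D(0,r)$, the bound $|z-w|\le|w|+r$ gives $-p(w)\ge(|w|-r)/(|w|+r)$. Hence
\begin{equation}\label{estimate}
-\log|f(z)|^2\ \ge\ \underbrace{r^2-1-\log r^2}_{a(r)}\ +\ \underbrace{\frac1\pi\int_{\Omega\setminus\D(0,r)}\frac{|w|-r}{|w|+r}\,dv(w)}_{b(r)} .
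\end{equation}
Both terms are nonnegative, so $|f|\le1$, and $c_B(0)\ge1$ by \eqref{competitor}.

If the open set $\Omega$ is not contained in $\D$, then $b(\rho)>0$ for some $\rho>1$. As $b$ is non-increasing and $a$ is increasing on $[1,\infty)$, we have
$$
a(r)+b(r)\ge\min\{a(\rho),b(\rho)\}>0\quad\text{for all } r>0 .
$$
Thus $\sup_\Omega|f|<1$, and $c_B(0)>1$ by \eqref{competitor}.
\end{proof}

\begin{remark}
To see where \eqref{f} comes from, write $f=ze^{(1-H)/2}$. The proof shows that $H$ is holomorphic, $H(0)=1$ and $\re H\ge|z|^2$. The existence of a \emph{harmonic} majorant of $|z|^2$ with value $v(\Omega)/\pi$ at the origin is a form of the Alexander--Taylor--Ullman inequality \cite{ATU}, and it bounds $c_\beta$. The Cauchy transform supplies such a majorant with a single-valued conjugate, and so it bounds $c_B$.
\end{remark}

\section{Rigidity Theorem of $c_B$ and $c_\beta$}\label{rigidity}

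For a domain $\Omega$ with $0\in\Omega\subset\D$, and for $0<s<1$, put
$$
P=\D\setminus\Omega,\qquad P_s=P\cap\overline{\D(0,s)},\qquad V_s=\D(0,1/s)\setminus P_s .
$$
The set $P_s$ is compact and omits $0$. The open set $V_s$ contains both $\Omega$ and the annulus $\{s<|z|<1/s\}$.

\begin{lemma}\label{perturb}
Let $u$ be harmonic on $V_s$, bounded above on $\Omega$, and zero on $\partial\D$, with $u(0)>0$. Then $c_\beta(0)>1$. If $u=\re\phi$ for a holomorphic function $\phi$, then also $c_B(0)>1$.
\end{lemma}

\begin{proof}
The quotient $u(z)/(1-|z|)$ is bounded above on $\Omega$. Near $\partial\D$ this holds because $u$ is smooth across the circle and vanishes on it, and elsewhere because $u$ is bounded above. So for some $\varepsilon>0$,
$$
\log|z|+\varepsilon u(z)\le\log|z|+1-|z|<0,\qquad z\in\Omega .
$$
The left side competes in the definition of $G(\cdot,0)$, whence $c_\beta(0)\ge e^{\varepsilon u(0)}>1$. If $u=\re\phi$, then $ze^{\varepsilon\phi(z)}$ maps $\Omega$ into $\D$, whence $c_B(0)\ge e^{\varepsilon u(0)}>1$.
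\end{proof}

For the assertion about $c_\beta$ we use two textbook facts. A nonpolar compact set supports a probability measure $\mu$ whose potential $\int\log|z-w|\,d\mu(w)$ is bounded below on $\C$ (Frostman's theorem, \cite[Theorem 3.3.4]{R}). A countable union of compact polar sets is polar \cite[Corollary 3.2.5]{R}. For such unions the usual definitions of polarity agree \cite[Section 3.5]{R}.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
We may translate the point under consideration to $0$.

Suppose first that $v(\Omega)=\infty$. Then \eqref{ineq} is trivial, and equality means $c_B(0)=0$. This certainly holds if $\C\setminus\Omega\in\NB$. Otherwise $\Omega$ carries a nonconstant bounded holomorphic function $g$. If $g-g(0)$ vanishes to order $m$ at $0$, then $z^{1-m}(g-g(0))$ is bounded and has a simple zero there, so $c_B(0)>0$. This proves Case 2.

Now let $v(\Omega)<\infty$. The products $c_B^2(0)v(\Omega)$ and $c_\beta^2(0)v(\Omega)$ are invariant under dilations, so we may assume $v(\Omega)=\pi$. Lemma \ref{key} gives \eqref{ineq}. If $\Omega=\D\setminus P$ as in Case 1, then $v(P)=0$, and bounded holomorphic functions on $\Omega$ extend to $\D$ with the same bound (Lemma \ref{removable}). The Schwarz lemma then gives $c_B(0)=1$.

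Conversely, assume $c_B(0)=1$. By Lemma \ref{key}, $\Omega\subset\D$. Fix $0<s<1$.

\medskip

\emph{The set $P_s$ is of class $\NB$.} Its complement $\C_\infty\setminus P_s$ is the union of $\Omega$ and $\{s<|z|\le\infty\}$. These two domains meet because $v(\Omega)=\pi$, so the complement is connected. Suppose it carries a nonconstant bounded holomorphic function $g$. Subtracting $g(\infty)$, and then dividing by the leading term of the Taylor series at $0$, we obtain a bounded holomorphic function, again called $g$, with $g(\infty)=0$ and $g(0)=1$. Then
$$
\phi(z)=g(z)-\overline{g(1/\bar z)}
$$
is bounded and holomorphic on $V_s$, purely imaginary on $\partial\D$, and equal to $1$ at $0$. Lemma \ref{perturb} gives $c_B(0)>1$, a contradiction.

\medskip

\emph{If also $c_\beta(0)=1$, then $P_s$ is polar.} Otherwise, take a probability measure $\mu$ on $P_s$ whose potential is bounded below. Then
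$$
u(z)=\int\log\left|\frac{1-\bar wz}{z-w}\right|d\mu(w)
$$
is harmonic and bounded above on $V_s$, and vanishes on $\partial\D$. Moreover $u(0)\ge\log(1/s)>0$. Lemma \ref{perturb} gives $c_\beta(0)>1$, a contradiction. Hence $P=\bigcup_{n\ge2}P_{1-1/n}$ is polar.
\end{proof}

\appendix

\section{Removability of Sets of Class $\NB$}\label{app}

The following fact is classical, and the proof is Vitushkin's localization argument; cf.\ \cite{G}.

\begin{lemma}\label{removable}
Let $P$ be a relatively closed subset of $\D$ with $v(P)=0$, such that $P_s=P\cap\overline{\D(0,s)}\in\NB$ for all $s<1$. Then every bounded holomorphic function $h$ on $\D\setminus P$ extends holomorphically to $\D$ with the same bound.
\end{lemma}

\begin{proof}
Set $h=0$ on the rest of $\C$. Given $0<r<s<1$, choose $\chi\in C_c^\infty(\D(0,s))$ equal to $1$ on $\D(0,r)$, and let $\psi=h\,\partial\chi/\partial\bar z$. On $\C\setminus P_s$ the function $\chi h$ is smooth, and $\partial(\chi h)/\partial\bar z=\psi$. Thus $\chi h-\mathcal C\psi$ is bounded and holomorphic there, and it tends to $0$ at $\infty$. Since $P_s\in\NB$, it vanishes off $P_s$. Consequently $h=\mathcal C\psi$ on $\D(0,r)\setminus P$, and $\mathcal C\psi$ is holomorphic on $\D(0,r)$ because $\psi=0$ there. As $\D\setminus P$ is dense in $\D$, these extensions agree for different $r$ and obey the same bound as $h$.
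\end{proof}

\end{document}
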